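# Siegel measures and a single shear

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This note gives a short proof of W. A. Veech's main theorem on Siegel measures [13, Theorem 0.12], an ergodic-theoretic extension of Siegel's mean value formula [12]. We derive every assertion of that theorem, including the pointwise one, from von Neumann's ergodic theorem for one unipotent matrix.

We begin with Veech's definitions. Fix $N\ge 2$ and put $G=\mathrm{SL}(N,\mathbf R)$. Let $m$ be Lebesgue measure on $\mathbf R^N$ and $B$ the open unit ball. Thus $m(B)=\sigma_N/N$, where $\sigma_N$ is the area of the unit sphere. The space $\mathcal M_N$ consists of the Borel measures $\nu$ on $\mathbf R^N$ for which

$$M(\nu)=\sup_{R>0}\frac{\nu(RB)}{R^N}<\infty .$$

Write $\hat\psi(\nu)=\int\psi\,d\nu$, and give $\mathcal M_N$ the topology generated by the functions $\hat\psi$, $\psi\in C_c(\mathbf R^N)$. The group $G$ acts by $(g\nu)(A)=\nu(g^{-1}A)$. A *Siegel measure* is a $G$-invariant, ergodic Borel probability measure $\mu$ on $\mathcal M_N$. The norm of $L^p(\mu)$ is denoted $\|\cdot\|_p$.

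**Theorem 0.1.** *To each Siegel measure $\mu$ there corresponds a constant $c=c(\mu)\in[0,\infty)$ with the following properties.*

I. *For every Borel function $\psi\ge0$ on $\mathbf R^N$,*

$$\int_{\mathcal M_N}\hat\psi\,d\mu=c\int_{\mathbf R^N}\psi\,dm. \tag{0.2}$$

II. *One has*

$$\lim_{R\to\infty}\left\|\frac{\nu(RB)}{R^N}-c\,\frac{\sigma_N}{N}\right\|_1=0. \tag{0.3}$$

III. *For every Borel function $\psi\in L^1(m)$,*

$$\lim_{R\to\infty}\left\|\frac1{R^N}\int_{\mathbf R^N}\psi\Big(\frac xR\Big)\,\nu(dx)-c\int_{\mathbf R^N}\psi\,dm\right\|_1=0. \tag{0.4}$$

IV. *Suppose $N>2$ and $\hat\psi\in L^2(\mu)$ for every $\psi\in C_c(\mathbf R^N)$. Then for $\mu$-a.e. $\nu$ the expressions inside the norms in (0.3) and (0.4) tend to $0$, the latter for all $\psi\in C_c(\mathbf R^N)$ simultaneously.*

This is Veech's theorem with two restrictions removed. In [13], Part III requires that $\psi\in C_c(\mathbf R^N)$ and that almost every $\nu$ be even.

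The proof in [13] is built on averages over $\mathrm{SO}(N)$. It uses a mean ergodic theorem for their translates (§§1–2), asymptotics of spherical integrals and Wiener's tauberian theorem (§§3–5), a characterization of Lebesgue measure by its values on ellipsoids (§§9–10), and decay estimates for matrix coefficients (§14). Later work on translation surfaces replaces the ball by a rectangle, a trapezoid or a triangle ([5], [4], [9]). This avoids the tauberian step, but still requires an approximate comparison of counts with translated circle averages, and an ergodic theorem for those averages. (These papers also obtain pointwise results for $N=2$, which are not part of Theorem 0.1.)

None of that apparatus appears below. We use a pyramid $P$ with apex at the origin. When $R^N=n$ is an integer, an element of $G$ carries $RP$ onto a set that is tiled by $P,uP,\dots,u^{n-1}P$, where $u$ is a fixed shear. Hence $R^{-N}\nu(RP)$ has *exactly* the distribution of an ergodic average for $u$. In Section 2 this gives both integrability and mean convergence for $P$. In Section 3, Parts I–III follow by invariance and linearity. For Part IV, in Section 4, the point is that no line through the origin meets two tiles. When $N>2$, this forces the masses of the tiles to be uncorrelated. Section 5 records the application to quadratic differentials.

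Several ingredients come from earlier work.

- The closest precedents known to me for the tiling are [1] and [3]. Athreya and Cheung [1] renormalize a triangle by a diagonal matrix and read slopes as return times of the horocycle flow. Athreya, Parrish and Tseng [3] tile a hyperbolic region by iterates of a diagonal matrix to turn a count into a Birkhoff sum, taking (0.2) as known.
- Truncating to prove integrability, and then identifying the mean measure by its invariance, are Veech's devices [13, §§2, 6].
- Separating independent from dependent pairs is the structure of Rogers' formula [10], explained in terms of orbits in [2]. Its use for almost everywhere counting goes back to Schmidt [11].
- Lemma 1.1 is a case of Moore's theorem [8]. We include the standard proof by Mautner's argument.

## 1. Ergodicity of a shear

Besides basic measure theory, the proof of Theorem 0.1 uses two textbook facts.

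**(A)** (von Neumann; see [14, §1.6].) Let $T$ be an ergodic measure preserving transformation of a probability space, and let $f\in L^p$, $p=1$ or $2$. Then $\frac1n\sum_{k=0}^{n-1}f\circ T^k\to\int f$ in $L^p$.

**(B)** (See [6, §2.6].) If $G$ acts continuously and transitively on a manifold, then any two nonzero $G$-invariant Borel measures that are finite on compact sets are proportional.

Fix a Siegel measure $\mu$. All functions may be taken real valued. The functions $\hat\psi$, $\psi\in C_c(\mathbf R^N)$, generate the Borel $\sigma$-algebra of $\mathcal M_N$. By the monotone class theorem, $\nu(A)$ and $(\nu\times\nu)(A')$ are Borel functions of $\nu$ for all Borel sets $A$ and $A'$. The function $M$ is Borel too, since its supremum may be taken over rational $R$.

Let $\pi(g)F(\nu)=F(g^{-1}\nu)$. This unitary representation on $L^2(\mu)$ is strongly continuous. Indeed, bounded continuous functions of finitely many $\hat\psi$ are dense, and dominated convergence applies to them. By ergodicity, the only $G$-fixed vectors are the constants.

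For $i\ne j$, let $E_{ij}(t)$ be the identity matrix with $t$ inserted in position $(i,j)$. Put $u=E_{21}(1)$, so that

$$u(x_1,x_2,x_3,\dots,x_N)=(x_1,\;x_2+x_1,\;x_3,\dots,x_N).$$

**Lemma 1.1.** *The transformation $u$ of $(\mathcal M_N,\mu)$ is ergodic.*

*Proof.* Suppose $F\in L^2(\mu)$ is fixed by $u$, and let $H\subseteq G$ be its stabilizer. The function $d(g)=\|\pi(g)F-F\|_2$ is continuous, vanishes exactly on $H$, and satisfies $d(hgh')=d(g)$ for $h,h'\in H$. In the upper left $2\times2$ block,

$$u^{-n}E_{12}\big(\tfrac1{2n}\big)u^{2n}=\begin{pmatrix}2&\frac1{2n}\\0&\frac12\end{pmatrix}.$$

Therefore $a=\operatorname{diag}(2,\frac12,1,\dots,1)$ satisfies $d(a)=\lim_n d\big(E_{12}(\frac1{2n})\big)=0$, and $a\in H$.

If $g$ is $E_{1j}(t)$ or $E_{j1}(t)$, then $a^kga^{-k}$ tends to the identity as $k\to-\infty$ or $k\to+\infty$, respectively. Since $d(g)=d(a^kga^{-k})$, we get $g\in H$. The remaining elementary matrices are the commutators $E_{ij}(t)=[E_{i1}(t),E_{1j}(1)]$. Elementary matrices generate $G$, so $H=G$ and $F$ is constant. □

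## 2. Pyramids

For $R>0$ define $\nu_R(A)=R^{-N}\nu(RA)$. For $s>0$ let

$$P(s)=\{x\mid 0<x_1\le1,\quad 0\le x_2<sx_1,\quad 0\le x_j<x_1\ \ (3\le j\le N)\},$$

and put $P=P(1)$. The shear $u$ adds $1$ to the slope $x_2/x_1$. So for each positive integer $n$ there is a disjoint union

$$P(n)=P\cup uP\cup\dots\cup u^{n-1}P, \tag{2.1}$$

in which $u^kP$ is the part where $k\le x_2/x_1<k+1$. Moreover,

$$g_R(RP)=P(R^N),\qquad\text{where } g_R=R^{-1}\operatorname{diag}(1,R^N,1,\dots,1)\in G. \tag{2.2}$$

Set $f(\nu)=\nu(P)$ and $F_s(\nu)=s^{-1}\nu(P(s))$. Then (2.1) and (2.2) give

$$F_n(\nu)=\frac1n\sum_{k=0}^{n-1}f(u^{-k}\nu),\qquad \nu_R(P)=F_{R^N}(g_R\nu). \tag{2.3}$$

In particular, $\nu_R(P)$ and $F_{R^N}$ have the same distribution under $\mu$.

**Proposition 2.4.** *The function $f$ is integrable, and $\nu_R(P)\to\int f\,d\mu$ in $L^1(\mu)$ as $R\to\infty$.*

*Proof.* Since $P\subseteq\sqrt N\,B$, we have $\nu_R(P)\le N^{N/2}M(\nu)$ for all $R$. Choose $K<\infty$ with $\mu\{N^{N/2}M\le K\}\ge\frac12$. Equality of distributions gives

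$$\mu\{F_n\le K\}\ge\tfrac12\qquad(n\ge1).$$

For $0<T<\infty$, the $n$th ergodic average of $\min(f,T)$ under $u^{-1}$ is at most $F_n$. By Lemma 1.1 and (A), these averages converge in measure to the constant $\int\min(f,T)\,d\mu$. That constant is therefore at most $K$. Letting $T\to\infty$ gives $\int f\,d\mu\le K$.

Now (A) applies to $f$ itself, and $F_n\to\int f\,d\mu$ in $L^1(\mu)$. For $n\le s\le n+1$,

$$\frac n{n+1}F_n\le F_s\le\frac{n+1}nF_{n+1}.$$

Hence $F_s\to\int f\,d\mu$ in $L^1(\mu)$ as $s\to\infty$ through real values. Equality of distributions transfers this to $\nu_R(P)$. □

## 3. The integral formula and convergence in mean

*Proof of Theorem 0.1, Part* I. The formula $\Lambda(A)=\int\nu(A)\,\mu(d\nu)$ defines a $G$-invariant Borel measure on $\mathbf R^N$. By Proposition 2.4, $\Lambda(P)<\infty$. Since $G$ is transitive on $\mathbf R^N\setminus\{0\}$, the images of the interior of $P$ cover that set. Thus $\Lambda$ is finite on its compact subsets, and (B) gives $\Lambda=cm$ there for some $c\in[0,\infty)$.

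No $\nu\in\mathcal M_N$ charges the origin, because $\nu(\{0\})\le M(\nu)R^N$ for all $R>0$. So $\Lambda=cm$ on $\mathbf R^N$, and (0.2) follows by monotone convergence. □

For $\psi\in L^1(m)$, denote the expression inside the norm in (0.4) by

$$S_R\psi(\nu)=\hat\psi(\nu_R)-c\int\psi\,dm .$$

By Part I, $S_R$ is a well-defined linear map from $L^1(m)$ to $L^1(\mu)$, with

$$\int S_R\psi\,d\mu=0,\qquad\|S_R\psi\|_1\le2c\int|\psi|\,dm. \tag{3.1}$$

Any matrix $L$ of positive determinant has the form $L=tg$ with $t>0$ and $g\in G$. The definitions give

$$S_R(\psi\circ L^{-1})(\nu)=t^N\,S_{tR}\psi(g^{-1}\nu). \tag{3.2}$$

*Proof of Parts* II *and* III. Let

$$V=\{\psi\in L^1(m)\mid \|S_R\psi\|_1\to0\text{ as }R\to\infty\}.$$

By (3.1), $V$ is a closed subspace. By (3.2), it is invariant under linear maps of positive determinant. It contains $\chi_P$ by Proposition 2.4, since $\int f\,d\mu=c\,m(P)$.

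Let $h>0$ and $\alpha_j<\beta_j$ for $2\le j\le N$. The linear map

$$y_1=hx_1,\qquad y_j=h\big(\alpha_jx_1+(\beta_j-\alpha_j)x_j\big)$$

has positive determinant and carries $P$ onto $\{0<y_1\le h,\ \alpha_j\le y_j/y_1<\beta_j\}$. Taking differences, we see that $V$ contains the indicator of each set

$$\{y\mid h'<y_1\le h,\quad \alpha_j\le y_j/y_1<\beta_j\ \ (2\le j\le N)\},\qquad 0<h'<h .$$

These sets are the boxes in the coordinates $(y_1,y_2/y_1,\dots,y_N/y_1)$ on the half space $\{y_1>0\}$. A continuous function with compact support in that half space is a uniform limit of step functions supported in one such box, so it belongs to $V$.

Applying $\operatorname{diag}(-1,-1,1,\dots,1)$ gives the same conclusion for $\{y_1<0\}$. Thus $V$ is dense, and $V=L^1(m)$. This is Part III, and the case $\psi=\chi_B$ is Part II. □

## 4. Convergence almost everywhere

In this section we assume the hypotheses of Part IV.

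**Proposition 4.1.** *There is $C<\infty$ such that*

$$\|S_R\psi\|_2^2\le CR^{-N}$$

*for every positive integer $R$ and every Borel function $\psi$ with $|\psi|\le\chi_B$.*

*Proof.* The measure $\lambda=\int(\nu\times\nu)\,\mu(d\nu)$ on $\mathbf R^N\times\mathbf R^N$ is invariant under the diagonal action of $G$. By the $L^2$ hypothesis, it is finite on compact sets.

Let $\Omega$ be the open set of linearly independent pairs. It has full measure for $m\times m$. Because $N>2$, each pair in $\Omega$ extends to a basis of determinant one, so $G$ is transitive on $\Omega$. By (B),

$$\lambda=b\,(m\times m)+\lambda_0,$$

where $b\ge0$ is a constant and $\lambda_0$, the restriction of $\lambda$ to the dependent pairs, is $G$-invariant. For a bounded Borel function $\psi$ of bounded support, it follows that

$$\int\hat\psi(\nu_R)^2\,\mu(d\nu)=b\Big(\int\psi\,dm\Big)^2+D_R(\psi), \tag{4.2}$$

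where

$$D_R(\psi)=R^{-2N}\int\psi(x/R)\,\psi(y/R)\,\lambda_0(dx,dy).$$

Let $R$ be a positive integer and $n=R^N$. Two dependent vectors in $P(n)$ have the same slope $x_2/x_1$, so they lie in the same tile of (2.1). With (2.2) and invariance, this gives

$$\lambda_0(RP\times RP)=\lambda_0\big(P(n)\times P(n)\big)=n\,\lambda_0(P\times P).$$

Consequently,

$$|D_R(\psi)|\le R^{-N}\lambda_0(P\times P)\qquad\text{if }|\psi|\le\chi_{gP}\text{ for some }g\in G. \tag{4.3}$$

To find $b$, take $\psi=\chi_P$ in (4.2) and let $R\to\infty$ through the integers. By (2.3), the left side is $\|F_{R^N}\|_2^2$. Since $f\in L^2(\mu)$, this tends to $c^2m(P)^2$ by (A). By (4.3), the right side tends to $b\,m(P)^2$. Hence $b=c^2$.

As $\hat\psi(\nu_R)$ has mean $c\int\psi\,dm$, (4.2) now reads

$$\|S_R\psi\|_2^2=D_R(\psi). \tag{4.4}$$

The interior of $P$ meets the unit sphere, so finitely many rotated copies $k_1P,\dots,k_rP$ cover the sphere. Since $tP\subseteq P$ for $0<t\le1$, they also cover $B\setminus\{0\}$. If $|\psi|\le\chi_B$, then away from the origin $\psi=\psi_1+\dots+\psi_r$ with Borel functions $|\psi_i|\le\chi_{k_iP}$. The origin carries no mass. Now (4.3), (4.4) and the triangle inequality prove the proposition, with $C=r^2\lambda_0(P\times P)$. □

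*Proof of Part* IV. Let $\mathcal D$ be a countable subset of $C_c(B)$ that is dense for the supremum norm. By Proposition 4.1, $\sum_{n\ge1}\|S_n\psi\|_2^2<\infty$ for each $\psi\in\mathcal D\cup\{\chi_B\}$. Hence $\mu$-a.e. $\nu$ satisfies

$$\lim_{n\to\infty}S_n\psi(\nu)=0 \tag{4.5}$$

for all these $\psi$, where $n$ runs through the integers. Fix such a $\nu$.

For $n\le R\le n+1$ we have $\nu(nB)\le\nu(RB)\le\nu((n+1)B)$. Thus (4.5) for $\chi_B$ gives $R^{-N}\nu(RB)\to c\,m(B)$ through real values of $R$.

Next, the bound

$$|S_R\psi(\nu)|\le\big(M(\nu)+c\,m(B)\big)\sup|\psi|\qquad(\psi\in C_c(B),\ R>0) \tag{4.6}$$

extends (4.5) to all $\psi\in C_c(B)$. Write $\psi^t(x)=\psi(tx)$. A special case of (3.2) is

$$S_R\psi=t^NS_{tR}\psi^t. \tag{4.7}$$

Given $\psi\in C_c(B)$ and real $R\to\infty$, take $n=\lceil R\rceil$ and $t=n/R$. Then $t\ge1$ and $t\to1$, so $\psi^t\in C_c(B)$ and $\psi^t\to\psi$ uniformly. By (4.5)–(4.7),

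$$S_R\psi(\nu)=t^N\big(S_n\psi(\nu)+S_n(\psi^t-\psi)(\nu)\big)\longrightarrow0 .$$

Finally, for arbitrary $\psi\in C_c(\mathbf R^N)$, apply (4.7) with a fixed $t$ so large that $\psi^t\in C_c(B)$. This completes the proof of Theorem 0.1. □

## 5. Quadratic differentials

For completeness we repeat Veech's deduction of [13, Theorem 0.5]. Let $X$ be a moduli space of quadratic differentials of norm one, with at most simple poles. Let $\eta$ be an ergodic $\mathrm{SL}(2,\mathbf R)$-invariant Borel probability measure on $X$.

Each maximal cylinder of closed geodesics of $q\in X$ has a pair of holonomy vectors $\pm v\ne0$. Let $\nu^q$ be the counting measure of these vectors, with multiplicity. As in [13], the geometric input is Masur's theorem [7]: for each $q$, $\nu^q(RB)=O(R^2)$ as $R\to\infty$.

**Theorem 5.1** (Veech). *Parts* I–III *of Theorem 0.1 hold with $N=2$, with $(X,\eta)$ in place of $(\mathcal M_2,\mu)$, and with $\nu^q$ in place of $\nu$.*

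*Proof.* By Masur's bound, each disc contains only finitely many holonomy vectors. They are nonzero, so $\nu^q(RB)=0$ for small $R$. Together with the bound for large $R$, this gives $\nu^q\in\mathcal M_2$.

A cylinder persists under small deformations within a stratum, and its holonomy varies continuously. So for $0\le\psi\in C_c(\mathbf R^2)$ the function $q\mapsto\hat\psi(\nu^q)$ is lower semicontinuous on each stratum. Hence $q\mapsto\nu^q$ is Borel.

By the definition of the action, $\nu^{gq}=g\nu^q$. The image of $\eta$ is therefore a Siegel measure, and Theorem 0.1 applies to it. □
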